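\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbb A}
\newcommand{\Whit}{\mathrm{Whit}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{The affine spherical Whittaker ind-scheme is classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the affine spherical Whittaker ind-scheme of a split reductive group in characteristic zero is formally smooth and has trivial derived structure. This answers a question of Dhillon, Fedorov and Pantev. The derived structure remains trivial after any noetherian base change over the Hitchin base. In particular, the derived affine Springer fiber of any point of the Kostant section is the product of the ordinary fiber with a factor that does not depend on the point.
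\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $G$ be a split reductive group over a field $k$ of characteristic zero, with Lie algebra $\fg$. Let $\chi:\fg\to\fc=\fg/\!/G$ be the adjoint quotient and $\kappa:\fc\to\fg$ the Kostant section. We write $L^+$ and $L$ for arcs and loops. The stack of Higgs bundles on the formal disc is $\Higgs_G=L^+(\fg/G)$, and its Hitchin base is $H=L^+\fc$.

Dhillon, Fedorov and Pantev \cite{DFP} define the \emph{affine spherical Whittaker ind-scheme} as the derived fiber product
\begin{equation}\label{eq:def}
\Whit_G=L\fc\times_{L(\fg/G)}L^+(\fg/G),
\end{equation}
where the first factor maps through $\kappa$. It classifies Higgs bundles on the disc which are put in Kostant form on the punctured disc. The fibers of the map $\Whit_G\to H$ are, on ordinary rings, the affine Springer fibers of \cite{KL}.

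This space is one side of the local Langlands duality for Hitchin systems. Extending a conjecture from \cite{BFM}, the authors of \cite{DFP} predict an equivalence
\begin{equation}\label{eq:conj}
\Coh(\Whit_G)\simeq\Coh(\Higgs_{G^\vee}).
\end{equation}
The left-hand side depends on the derived structure of \eqref{eq:def}. In \cite[\S1.3]{DFP} they suggest, and leave open, that this structure is trivial. In other words $\Whit_G$ should be \emph{classical}, i.e.\ a colimit of ordinary schemes along closed immersions. They prove this over the open subset of $H$ where the cameral cover is formally smooth \cite[Lemma 9.16(iii)]{DFP}. Over that subset all Higgs fields are regular, so no affine Springer fiber of positive dimension occurs.

Our first result settles the question.

\begin{thm}\label{thm:A}
For every split reductive $G$, the ind-scheme $\Whit_G$ is formally smooth and classical.
\end{thm}

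The second result is a flatness property of $\Whit_G\to H$. It imposes no condition on the cameral cover, which may be singular or non-reduced.

\begin{thm}\label{thm:B}
Let $S$ be an ordinary noetherian $k$-scheme, and let $S\to H$ be any morphism. Then the derived fiber product $\Whit_G\times_HS$ is classical.
\end{thm}

We record two consequences. The first says that the left-hand side of \eqref{eq:conj} belongs to ordinary algebraic geometry.

\begin{cor}\label{cor:coh}
The category $\Coh(\Whit_G)$ is the bounded derived category of the abelian category of coherent sheaves on the underlying ordinary ind-scheme.
\end{cor}

For the second, let $F\supset k$ be a field, let $b\in\fc(F[[t]])$ and put $\gamma=\kappa(b)$. The \emph{derived affine Springer fiber} is
\[
\mathbf{Sp}_\gamma=\{\gamma\}\times_{L(\fg/G)}L^+(\fg/G).
\]
Its classical truncation $\mathrm{Sp}_\gamma$ is the usual affine Springer fiber, with its natural non-reduced structure. We identify $\fc$ with a vector space, let $V=L\fc/L^+\fc$ be the ind-affine space of polar parts, and put $\Omega=\{0\}\times_V\{0\}$.

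\begin{cor}\label{cor:springer}
For every $b$, there is an isomorphism $\mathbf{Sp}_\gamma\cong\mathrm{Sp}_\gamma\times\Omega$.
\end{cor}

\subsection{Example of $G=GL_n$ and idea of proof}

\subsubsection{Example of $G=GL_n$}
Here one can replace $\kappa$ by the companion matrix. An $R$-point of $\Whit_G$ is then a projective $R[[t]]$-module $M$ of rank $n$, an endomorphism $\phi$ of $M$, and a vector $v\in M[t^{-1}]$ such that
\[
v\wedge\phi v\wedge\dots\wedge\phi^{n-1}v\quad\text{generates}\quad\det M[t^{-1}].
\]
This description involves no equations, and the last condition is insensitive to nilpotents. So formal smoothness is visible.

It is much less visible from the affine Grassmannian. For any $G$ that is not a torus, the fiber of $\Whit_G\to\Gr_G$ over the base point has an infinite-dimensional space of excess equations. Theorem \ref{thm:A} says that such excess disappears in the total space.

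Theorem \ref{thm:B} is not a statement about the dimensions of reduced fibers. For $n=2$, the reduced fibers over the characteristic polynomials $x^2-1$, $x^2-t^2$ and $x^2$ have dimensions $0$, $1$ and $\infty$. The nilpotent directions of the ind-scheme are essential.

\subsubsection{Idea of proof}
We write $\Whit_G$ as a colimit of derived zero loci $X_N$. We have to show that the higher homotopy sheaves of the $X_N$ are killed by the transition maps. For this it is enough to factor $X_N\to\Whit_G$, locally on $X_N$, through an ordinary scheme.

For Theorem \ref{thm:A}, we thicken an affine piece of $X_N$ to an ordinary scheme. The map extends to the thickening, because the Kostant slice is transverse to the adjoint orbits.

For Theorem \ref{thm:B}, the extended Higgs field $\phi$ must also satisfy $\chi(\phi)=b$, which is an infinite system of equations. We take the Weierstrass polynomial $q$ of a Jacobian minor of $\chi$ along $\phi$. Newton's method then reduces the problem to finitely many congruences modulo $q$ and $q^2$. The main point is that these congruences form a regular sequence, \emph{provided that $q$ is allowed to vary}. The polynomials $q$ with $j$ distinct roots depend on $j$ parameters. Each root imposes one additional condition on $\phi$, because the jet schemes of the nilpotent cone are irreducible. These two contributions cancel.

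\subsection{Related works and future directions}

Gaitsgory and Rozenblyum \cite[\S9]{GR} deduced classicality from formal smoothness for ind-schemes locally almost of finite type, and applied this to the affine Grassmannian. Their finiteness hypothesis fails for $\Whit_G$. Our proof of Theorem \ref{thm:A} follows their principle, and we include the arguments in the form that we need.

The reduction modulo a varying Weierstrass polynomial is Drinfeld's method for the Grinberg--Kazhdan theorem \cite{Dr}. We use it for dg algebras, and combine it with the theorem of Eisenbud and Frenkel \cite{EF}, which rests on work of Musta\c{t}\u{a}. Theorem \ref{thm:B} can be viewed as a local counterpart of the flatness of the global Hitchin fibration (cf.\ \cite{Ngo}). The de Rham counterpart of $\Whit_G$ is the ind-scheme of monodromy-free opers of \cite{FG}.

We do not prove the equivalence \eqref{eq:conj}. We also do not determine the derived structure of the Steinberg stack $\Higgs_G\times_{L(\fg/G)}\Higgs_G$. That stack contains Higgs fields which are not regular on the punctured disc, and our lifting argument does not apply to them.

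\subsection{Organization}
In Section \ref{sec:def} we fix conventions and present $\Whit_G$ by zero loci. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, and Theorem \ref{thm:B} in Section \ref{sec:B}. The corollaries are deduced in Section \ref{sec:cor}.

\section{A presentation of $\Whit_G$ by zero loci}\label{sec:def}

\subsection{Basic set-up}

A \emph{derived ring} is a connective commutative dg $k$-algebra, graded homologically and regarded as an object of the usual $\infty$-category. It is \emph{truncated} if $\pi_iR=0$ for $i\gg0$, and \emph{ordinary} if $\pi_iR=0$ for $i>0$. The rings $R[[t]]$ and $R((t))$ are formed termwise. We put $L^+Y(R)=Y(R[[t]])$ and $LY(R)=Y(R((t)))$.

Ind-schemes are convergent, as in \cite{CW,DFP}, so we regard them as functors on truncated rings. All fiber products are derived. For a derived scheme $Y$, we denote its truncations by $\tau_{\le m}Y$, and put $Y^\cl=\tau_{\le0}Y$.

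A \emph{nilpotent extension} is a map $R'\to R$ of truncated rings which is surjective on $\pi_0$ with nilpotent kernel. In that case $R'[[t]]\to R[[t]]$ and $R'((t))\to R((t))$ are nilpotent extensions too. A morphism $\mathcal X\to\mathcal Y$ is \emph{formally smooth} if
\[
\mathcal X(R')\longrightarrow\mathcal X(R)\times_{\mathcal Y(R)}\mathcal Y(R')
\]
is surjective on $\pi_0$ for every nilpotent extension. Smooth morphisms of derived Artin stacks have this property.

Let $r$ be the rank of $G$. Fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ and a basis $e_1,\dots,e_r$ of $\fg^e$ consisting of $h$-eigenvectors. We use the following known results.

\begin{itemize}
\item[(K)] (Kostant \cite{Kos}.) There are homogeneous generators $\chi_1,\dots,\chi_r$ of $k[\fg]^G$, identifying $\fc$ with $\bA^r$, such that $\kappa(c)=f+\sum c_ie_i$ is a section of $\chi$. The map $\fc\to\fg/G$ induced by $\kappa$ is smooth.

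\item[(G)] (\cite[\S9.3]{GR}, \cite{Fal}.) Let $\Gr_G(R)$ classify $G$-torsors on $\Spec R[[t]]$ with a trivialization over $R((t))$. Then $\Gr_G=\colim_N\Gr_N$ for a sequence of closed immersions of ordinary projective schemes. The map $LG\to\Gr_G$ has sections Zariski locally.

\item[(EF)] (Eisenbud--Frenkel \cite{EF}.) Let $\mathcal N=\chi^{-1}(0)$. For $m\ge1$, the scheme of $k[t]/t^m$-points of $\mathcal N$ is geometrically irreducible of dimension $m(\dim\fg-r)$.

\item[(AR)] (\cite[Tag 0921]{SP}.) Let $h_1,\dots,h_c$ be elements of an ordinary noetherian ring, and let $K_n$ be the Koszul algebra on $h_1^n,\dots,h_c^n$. For all $n$ and $i>0$, the transition map $\pi_iK_{n'}\to\pi_iK_n$ vanishes for $n'\gg n$.
\end{itemize}

The theorem (EF) is stated in \cite{EF} for simple complex Lie algebras. The form above follows, since $\mathcal N$ is defined over $\mathbb Q$ and is the product of the nilpotent cones of the simple factors.

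\subsection{The schemes $X_N$}\label{ss:XN}

The splitting of a Laurent series into its regular and polar parts gives $L\fc=H\times V$. We write $c=c_++c_-$ accordingly. Let $V_N\subset V$ be the finite-dimensional space of polar parts of order at most $N$.

A point of $\Whit_G(R)$ consists of $c\in L\fc(R)$, a Higgs bundle $(\cE,\Phi)$ over $R[[t]]$, and an isomorphism of $(\cE,\Phi)$ with $\kappa(c)$ over $R((t))$. This isomorphism makes $\cE$ a point of $\Gr_G(R)$. It also gives a homotopy $\chi(\Phi)\simeq c$. Taking regular parts, we see that the Hitchin map $\Whit_G\to H$ is given by $c_+$.

Let $\Lambda$ be the module of sections of the adjoint bundle of $\cE$, so that $\Lambda[t^{-1}]=\fg\otimes R((t))$. Once $c$ and the point of $\Gr_G$ are given, the remaining datum is a lift of $\kappa(c)$ to $\Lambda$. Equivalently, it is a nullhomotopy of the image of $\kappa(c)$ in $\Lambda[t^{-1}]/\Lambda$.

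Choose an increasing sequence of positive integers $a_N$ such that $t^{a_N}\fg[[t]]\subset\Lambda$ over $\Gr_N$. On $\Gr_N\times V_N\times H$, the element $\kappa(c)$ defines a section of the vector bundle $t^{-N-a_N}\Lambda/\Lambda$, which has finite rank. Let $X_N$ be the derived zero locus of this section. The inclusions of the ambient schemes and of the vector bundles give closed immersions $X_N\to X_{N+1}$.

\begin{lemma}\label{lem:pres}
\begin{itemize}
\item[(i)] We have $\Whit_G=\colim_NX_N$.
\item[(ii)] We have $X_N\cong Y_N\times\Spec k[y_1,y_2,\dots]$, where $Y_N$ is truncated and $Y_N^\cl$ is of finite type over $k$.
\item[(iii)] For an ordinary noetherian $S\to H$, the scheme $X_{N,S}=X_N\times_HS$ is the derived zero locus of a section of a vector bundle on $\Gr_N\times V_N\times S$. In particular it is truncated, with coherent homotopy sheaves.
\end{itemize}
\end{lemma}

\begin{proof}
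We have $\Lambda[t^{-1}]/\Lambda=\colim_dt^{-d}\Lambda/\Lambda$, and filtered colimits of spaces commute with fiber products. Together with (G), this gives (i). The section depends on $c_+$ only modulo $t^{a_N}$, and the structure sheaf of its zero locus is a finite Koszul complex. This gives (ii). Part (iii) holds because derived zero loci commute with base change.
\end{proof}

\section{Classicality of $\Whit_G$}\label{sec:A}

\subsection{Statement of main propositions}

For a sequence $Z_1\to Z_2\to\cdots$ of closed immersions of derived schemes, consider the following condition.
\begin{itemize}
\item[$(*)$] For all $N$ and $i>0$, there is $N'\ge N$ such that the map $\pi_i\cO_{Z_{N'}}\to\pi_i\cO_{Z_N}$ is zero.
\end{itemize}

\begin{prop}\label{prop:crit}
Assume $(*)$.
\begin{itemize}
\item[(i)] Let $Z\to Z_N$ be a morphism with $Z$ truncated. Then for some $N'\ge N$, the composite $Z\to Z_{N'}$ factors through $Z_{N'}^\cl$.
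\item[(ii)] If every $Z_N$ is truncated, then $\colim_NZ_N^\cl\cong\colim_NZ_N$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:thick}
Let $P$ be an ordinary noetherian ring, $R$ a truncated ring, and $P\to R$ a map which is surjective on $\pi_0$. Then it factors as $P\to R'\to R$, where $R'$ is ordinary and $R'\to R$ is a nilpotent extension.
\end{prop}

\begin{prop}\label{prop:smooth}
The morphisms $\Whit_G\to\Higgs_G\to\Spec k$ are formally smooth.
\end{prop}

We first deduce the theorem from these.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Formal smoothness follows from Proposition \ref{prop:smooth}. By Lemma \ref{lem:pres} and Proposition \ref{prop:crit}(ii), it remains to check $(*)$ for the $X_N$.

Cover $X_N$ by finitely many open subschemes
\[
Z=\Spec(B\otimes k[y_1,y_2,\dots]),
\]
with $B$ truncated and $\pi_0B$ finitely generated. Apply Proposition \ref{prop:thick} to a map to $B$ from a polynomial ring in finitely many variables. This gives a nilpotent extension $B'\to B$ with $B'$ ordinary. Put $Z'=\Spec(B'\otimes k[y_1,y_2,\dots])$.

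By formal smoothness, $Z\to\Whit_G$ extends to $Z'$. By Lemma \ref{lem:pres}(i), the extension factors through some $X_{N'}$. After increasing $N'$, the composites
\[
Z\to X_N\to X_{N'}\qquad\text{and}\qquad Z\to Z'\to X_{N'}
\]
are homotopic. Since $Z'$ is ordinary, the map $\pi_i\cO_{X_{N'}}\to\pi_i\cO_{X_N}$ vanishes over $Z$ for all $i>0$. The cover is finite, so one $N'$ works for all its members.
\end{proof}

\subsection{Proof of the main propositions}

\begin{lemma}\label{lem:post}
Let $Z\to Y$ be a morphism of derived schemes, where $Z$ is $m$-truncated and $m\ge1$. If the induced map on the $m$-th homotopy sheaves is zero, then $Z\to Y$ factors through $\tau_{\le m-1}Y$.
\end{lemma}

\begin{proof}
It suffices to show that $\tau_{\le m}(Z\times_Y\tau_{\le m-1}Y)\to Z$ is an isomorphism. This is a local statement, so let $Y=\Spec A$ and $Z=\Spec B$. There is a cofiber sequence
\[
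B\otimes_A\tau_{\ge m}A\longrightarrow B\longrightarrow B\otimes_A\tau_{\le m-1}A.
\]
The first term has no homotopy below degree $m$. Its $\pi_m$ is $\pi_0B\otimes_{\pi_0A}\pi_mA$, which maps to zero in $\pi_mB$ by assumption. Hence the second arrow is an isomorphism on $\pi_i$ for $i\le m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
(i) The morphism factors through $\tau_{\le m}Z_N$ for some $m$. If $m\ge1$, then by $(*)$ and Lemma \ref{lem:post}, the map $\tau_{\le m}Z_N\to Z_{N_1}$ factors through $\tau_{\le m-1}Z_{N_1}$ for some $N_1$. We conclude by induction on $m$.

(ii) By (i), after passing to a subsequence, every transition map factors as $Z_N\to Z_{N+1}^\cl\to Z_{N+1}$. The resulting composite $Z_N^\cl\to Z_{N+1}^\cl$ is the truncation of the transition map, since maps from an ordinary scheme to $Z_{N+1}^\cl$ and to $Z_{N+1}$ are the same. Thus both systems are cofinal in
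\[
Z_1^\cl\to Z_1\to Z_2^\cl\to Z_2\to\cdots.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
Let $h_1,\dots,h_c$ generate the kernel of $P\to\pi_0R$, and let $K_n$ be as in (AR). A choice of nullhomotopies of the $h_i$ in $R$ gives a map $K_1\to R$ under $P$. By (AR), the sequence $\Spec K_n$ satisfies $(*)$. By Proposition \ref{prop:crit}(i), for some $n$ the map $K_n\to R$ factors through
\[
R'=\pi_0K_n=P/(h_1^n,\dots,h_c^n).
\]
The kernel of $R'\to\pi_0R$ is generated by the finitely many nilpotent elements $h_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $R'\to R$ be a nilpotent extension. The morphism $\fc\to\fg/G$ is smooth by (K), so it has the lifting property for $R'((t))\to R((t))$. Hence $L\fc\to L(\fg/G)$ is formally smooth, and so is its base change $\Whit_G\to\Higgs_G$. Likewise the smooth stack $\fg/G$ has the lifting property for $R'[[t]]\to R[[t]]$, so $\Higgs_G$ is formally smooth.
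\end{proof}

\section{Base change over the Hitchin base}\label{sec:B}

\subsection{Statement of the key proposition}\label{ss:key}

Let $S=\Spec C$ with $C$ ordinary and noetherian, and let $S\to H$ be given by $b\in C[[t]]^r$. Fix $N$ and a point $z\in X_{N,S}$.

Let $R_0$ be the completed local ring of $\Gr_N\times V_N\times S$ at $z$. Let $R$ be the Koszul algebra over $R_0$ of the section that defines $X_{N,S}$. Thus $R$ is a dg algebra whose terms $R_i$ are finite free $R_0$-modules. The module $\pi_iR$ is the completion of the stalk of $\pi_i\cO_{X_{N,S}}$ at $z$.

\begin{prop}\label{prop:key}
There is a nilpotent extension $R'\to R$, with $R'$ ordinary, such that the map $\Spec R\to\Whit_G\times_HS$ extends to $\Spec R'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:pres} and Proposition \ref{prop:crit}(ii), it suffices to check $(*)$ for the $X_{N,S}$. This can be done on a finite open cover of $S$, so we may assume that $S$ is affine.

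Fix $N$ and $z$. The extension in Proposition \ref{prop:key} factors through some $X_{N',S}$. After increasing $N'$, the composite $\Spec R\to X_{N,S}\to X_{N',S}$ factors through the ordinary local scheme $\Spec R'$. Hence for $i>0$ the composite
\[
(\pi_i\cO_{X_{N',S}})_z\longrightarrow(\pi_i\cO_{X_{N,S}})_z\longrightarrow\pi_iR
\]
is zero. The second arrow is the completion of a finite module over a noetherian local ring, so it is injective. Thus the first arrow is zero.

The sheaves are coherent, and only finitely many $i$ occur. So the transition maps vanish on a neighborhood of $z$. Since $X_{N,S}$ is quasi-compact, $(*)$ follows.
\end{proof}

\subsection{A dimension estimate}

Given $v_1,\dots,v_r\in\fg$, define
\[
M(x)=\big(d\chi_i|_x(v_j)\big)_{1\le i,j\le r},\qquad\Delta(x)=\det M(x).
\]
Then $\Delta$ is a homogeneous polynomial on $\fg$. In this subsection we assume that $\Delta(f)\ne0$.

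\begin{lemma}\label{lem:jet}
Let $F\supset k$ be an algebraically closed field, $m\ge1$ and $c\in(F[t]/t^m)^r$. Then
\[
\{\phi\in\fg\otimes F[t]/t^m:\ \chi(\phi)=c,\ \Delta(\phi(0))=0\}
\]
has codimension at least $mr+1$ in $\fg\otimes F[t]/t^m$.
\end{lemma}

\begin{proof}
If $\Delta$ is constant, the set is empty. Otherwise, the $mr$ coefficients of $\chi(\phi)$ and the function $\Delta(\phi(0))$ are homogeneous polynomials of positive degree in $\phi$. By (EF), the first $mr$ of them cut out an irreducible set of codimension $mr$. The last one does not vanish at the constant jet $f$, which lies in this set.

So these $mr+1$ homogeneous polynomials form a regular sequence. They therefore define a flat map to $\bA^{mr+1}$, and the set in question is one of its fibers.
\end{proof}

Now let $F\supset k$ be any field, $b_0\in F[[t]]^r$ and $d\ge0$. Put
\[
T=F[[q_0,\dots,q_{d-1}]],\qquad q=t^d+q_{d-1}t^{d-1}+\dots+q_0.
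\]
Let $x$ be a system of linear coordinates on the space of $\fg$-valued polynomials of degree less than $2d$. Let $\bar\phi\in\fg\otimes k[x][t]$ be the universal such polynomial.

Weierstrass division defines the remainder of $b_0$ modulo $q^2$, which lies in $T[t]^r$. So we can form the remainder $\rho$ of $\chi(\bar\phi)-b_0$ modulo $q^2$, and the remainder $\sigma$ of $\Delta(\bar\phi)$ modulo $q$. Let $I\subset T[x]$ be the ideal generated by the $2dr+d$ coefficients of $\rho$ and $\sigma$.

\begin{lemma}\label{lem:height}
Every prime ideal of $T[x]$ containing $I$ has height at least $2dr+d$.
\end{lemma}

\begin{proof}
Let $\mathfrak P\supset I$ be prime, and put $\mathfrak p=\mathfrak P\cap T$. Over an algebraic closure $F'$ of the residue field of $\mathfrak p$, write
\[
q=\prod_{i=1}^j(t-z_i)^{d_i}
\]
with distinct $z_i$ and $d_i\ge1$.

The monic polynomials of degree $d$ with at most $j$ distinct roots form a closed subset of $\bA^d$ of dimension $j$. Since $T$ is flat over $F[q_0,\dots,q_{d-1}]$, we get $\hgt\mathfrak p\ge d-j$.

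By the Chinese remainder theorem, the geometric fiber of $\Spec T[x]$ over $\mathfrak p$ is
\[
\prod_{i=1}^j\fg\otimes F'[t]/(t-z_i)^{2d_i}.
\]
The equations $\rho=0$ prescribe the value of $\chi$ on each factor. The equations $\sigma=0$ imply $\Delta(\bar\phi(z_i))=0$ for each $i$. By Lemma \ref{lem:jet}, the zero locus of $I$ has codimension at least $\sum_i(2d_ir+1)=2dr+j$ in this fiber. Heights are additive for the flat map $T\to T[x]$, so
\[
\hgt\mathfrak P\ge(d-j)+(2dr+j)=2dr+d.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We keep the notation of Subsection \ref{ss:key}. By Proposition \ref{prop:smooth}, it is enough to extend the composite
\[
\Spec R\longrightarrow\Higgs_G\times_HS
\]
to an ordinary nilpotent extension of $R$. We may replace $C$ by its localization at the image of $z$. Let $F$ be its residue field, and $b_0\in F[[t]]^r$ the reduction of $b$.

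\medskip
\noindent\emph{Step 1. The Weierstrass polynomial.}

Let $\fg_b$ be the derived fiber of $\chi$ over $b$. Its ring of functions is obtained from $C[[t]]\otimes k[\fg]$ by freely adjoining $r$ generators of degree one, with differential $\chi-b$.

By (G), the torsor $\cE$ over $R[[t]]$ is trivial. Choose a trivialization. Our point then comes from an $R[[t]]$-point of $\fg_b$. Since $\cO(\fg_b)$ is semi-free over $C[[t]]$, this point is represented by elements
\[
\phi\in\fg\otimes R_0[[t]],\qquad\eta\in R_1[[t]]^r,\qquad\partial\eta=\chi(\phi)-b,
\]
where $\partial$ denotes the differential.

Let $\phi_z$ be the reduction of $\phi$ to the residue field $k(z)$. Over $k(z)((t))$ it is conjugate to a point of the Kostant section, so $d\chi$ is surjective at $\phi_z$. It is also surjective at $f$. As $k$ is infinite, we can choose $v_1,\dots,v_r\in\fg$ with
\[
\Delta(\phi_z)\ne0\qquad\text{and}\qquad\Delta(f)\ne0.
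\]
By Weierstrass preparation over $R_0$, we have $\Delta(\phi)=q^\circ u^\circ$. Here $u^\circ$ is a unit of $R_0[[t]]$, and $q^\circ$ is a distinguished polynomial, say of degree $d$. Weierstrass division gives
\begin{equation}\label{eq:div}
\phi=\bar\phi^\circ+(q^\circ)^2\psi^\circ,\qquad\eta=\eta'+(q^\circ)^2\eta'',
\end{equation}
where $\bar\phi^\circ$ and $\eta'$ are polynomials in $t$ of degree less than $2d$.

\medskip
\noindent\emph{Step 2. An ordinary ring that maps onto $R$.}

Choose a polynomial ring $P$ over $C$, in finitely many variables, which surjects onto the ring of an affine neighborhood of $z$ in $\Gr_N\times V_N\times S$. Extend $P\to R_0$ to a map
\[
P[q_0,\dots,q_{d-1},x]\longrightarrow R_0,\qquad q\mapsto q^\circ,\quad\bar\phi\mapsto\bar\phi^\circ.
\]
Let $A$ be the completed local ring of the source at the preimage of the maximal ideal. Then $A\to R_0$ is surjective, and $q$ is distinguished over $A$.

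Lift $\psi^\circ$ to $\psi\in\fg\otimes A[[t]]$, and put $\tilde\phi=\bar\phi+q^2\psi$. This is a lift of $\phi$. Divide over $A$:
\begin{equation}\label{eq:rem}
\chi(\tilde\phi)-b=\rho+q^2w,\qquad\Delta(\tilde\phi)=\sigma+qu,
\end{equation}
with $\deg\rho<2d$ and $\deg\sigma<d$. By \eqref{eq:div} and the uniqueness of division, the map $A\to R_0$ sends
\begin{equation}\label{eq:images}
\rho\mapsto\partial\eta',\qquad w\mapsto\partial\eta'',\qquad\sigma\mapsto0,\qquad u\mapsto u^\circ.
\end{equation}
In particular, the coefficients of $\rho$ and $\sigma$ lie in the maximal ideal of $A$.

Let $B$ be the Koszul algebra over $A$ on these $2dr+d$ coefficients. We collect its generators of degree one into polynomials $\epsilon_\rho$ and $\epsilon_\sigma$ in $t$, so that $\partial\epsilon_\rho=\rho$ and $\partial\epsilon_\sigma=\sigma$. By \eqref{eq:images}, the formulas
\[
\epsilon_\rho\mapsto\eta',\qquad\epsilon_\sigma\mapsto0
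\]
define a map of dg $C$-algebras $B\to R$, which is surjective on $\pi_0$.

We claim that $B$ is ordinary. The ring $A$ is flat over $C$. Its closed fiber $\bar A=A\otimes_CF$ is a completed local ring of a polynomial ring over $F[q_0,\dots,q_{d-1},x]$, so it is regular. At a prime containing all the $q_i$, the rings $F[q_0,\dots,q_{d-1},x]$ and $T[x]$ have the same completion. Hence $\bar A$ is flat over $T[x]$.

Since $\tilde\phi\equiv\bar\phi$ modulo $q^2$, the images in $\bar A$ of the coefficients of $\rho$ and $\sigma$ are the images of the generators of $I$. By Lemma \ref{lem:height} and going down, the proper ideal $I\bar A$ has height at least $2dr+d$. So these elements form a regular sequence in $\bar A$. By flatness they form a regular sequence in $A$ as well \cite[Corollary to Theorem 22.5]{Mat}. This proves the claim.

Thus $B$ is equivalent to an ordinary noetherian ring. Proposition \ref{prop:thick} gives a factorization
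\[
B\longrightarrow R'\longrightarrow R,
\]
where $R'$ is ordinary and $R'\to R$ is a nilpotent extension.

\medskip
\noindent\emph{Step 3. Newton's method.}

Let $y=(y_1,\dots,y_r)$ be new variables, and let $M^*$ be the adjugate matrix of $M(\tilde\phi)$. Put
\[
\phi_y=\tilde\phi+q\sum_{j=1}^r(M^*y)_j\,v_j.
\]
By Taylor's formula,
\[
\chi(\phi_y)=\chi(\tilde\phi)+q\,\Delta(\tilde\phi)\,y+q^2Q(y),
\]
where the components of $Q$ lie in the ideal $(y_1,\dots,y_r)^2$ of $A[[t]][y]$. Substituting \eqref{eq:rem}, we obtain
\begin{equation}\label{eq:newton}
\chi(\phi_y)-b=\rho+q\sigma y+q^2\big(w+uy+Q(y)\big).
\end{equation}

Let $J$ be the Jacobian determinant of $w+uy+Q(y)$ with respect to $y$. Let $E$ be the Koszul algebra over $B[[t]][y][J^{-1}]$ with generators $\zeta=(\zeta_1,\dots,\zeta_r)$ of degree one and
\[
\partial\zeta=w+uy+Q(y).
\]
Then $E$ is \'etale over $B[[t]]$. By \eqref{eq:newton}, the pair
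\begin{equation}\label{eq:pair}
\big(\phi_y,\ \epsilon_\rho+q\,\epsilon_\sigma\,y+q^2\zeta\big)
\end{equation}
is an $E$-point of $\fg_b$.

Next define a map of dg $B[[t]]$-algebras
\[
E\longrightarrow R[[t]],\qquad y\mapsto0,\quad\zeta\mapsto\eta''.
\]
It is well defined by \eqref{eq:images}: the element $w$ goes to $\partial\eta''$, and $J$ goes to the unit $(u^\circ)^r$. By \eqref{eq:div}, this map takes the pair \eqref{eq:pair} exactly to $(\phi,\eta)$.

Finally, $R'[[t]]\to R[[t]]$ is a nilpotent extension of $B[[t]]$-algebras. Since $E$ is \'etale over $B[[t]]$, the map $E\to R[[t]]$ lifts to $R'[[t]]$. The image of \eqref{eq:pair} under the lift is an $R'[[t]]$-point of $\fg_b$ which extends $(\phi,\eta)$. Together with the trivial torsor, it gives the required $R'$-point of $\Higgs_G\times_HS$. \qed

\section{Coherent sheaves and affine Springer fibers}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:coh}]
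The proof of Theorem \ref{thm:A} gives $\Whit_G=\colim_NX_N^\cl$. Each transition map is a flat base change of a closed immersion of schemes of finite type, so it is almost finitely presented. This is therefore a reasonable presentation in the sense of \cite{CW}, and by \cite[\S5.1]{CW},
\[
\Coh(\Whit_G)=\colim_N\Coh(X_N^\cl)=\colim_N\,\colim_m\,\Coh(Y_N^\cl\times\bA^m).
\]
The inner colimit is along flat pullbacks, and the outer one is along pushforwards by closed immersions. All these functors are $t$-exact.

Each $Y_N^\cl\times\bA^m$ is an ordinary noetherian separated scheme, so its category $\Coh$ is the bounded derived category of its heart. The formation of bounded derived categories commutes with filtered colimits of abelian categories along exact functors. The corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:springer}]
By \eqref{eq:def}, we have $\mathbf{Sp}_\gamma=\Whit_G\times_{L\fc}\{b\}$. Since $\chi\circ\kappa$ is the identity, the map $\Whit_G\to L\fc$ factors through the Hitchin map to $H$. From $L\fc=H\times V$ we get $H\times_{L\fc}\{b\}=\{b\}\times\Omega$, which maps to $H$ through $b$. Therefore
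\[
\mathbf{Sp}_\gamma\cong(\Whit_G\times_H\{b\})\times\Omega.
\]
The classical truncation of $\Omega$ is a point, so the first factor has classical truncation $\mathrm{Sp}_\gamma$. By Theorem \ref{thm:B} with $S=\Spec F$, the first factor is classical. Hence it equals $\mathrm{Sp}_\gamma$.
\end{proof}

\end{document}
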